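\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand\chf{{\mathbf 1}}

\begin{document}

\title{KMS states on groupoid C$^*$-algebras without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Neshveyev's classification of KMS-states on the C$^*$-algebras of \'etale groupoids by quasi-invariant measures and fields of traces on the isotropy groups. Renault's disintegration theorem is replaced by the Cauchy--Schwarz inequality and the self-duality of $L^2$.
\end{abstract}


\maketitle

\section*{Introduction}

A continuous real cocycle $c$ on an \'etale groupoid $G$ defines a dynamics on $C^*(G)$. For principal groupoids Renault~\cite{Re1} identified its KMS$_\beta$-states with the probability measures on the unit space that have Radon--Nikodym cocycle $e^{-\beta c}$. Neshveyev~\cite[Theorems~1.1 and~1.3]{N1} found the answer in the presence of isotropy: the measure has to be supplemented by an invariant measurable field of traces on the C$^*$-algebras of the isotropy groups. To obtain the field he applies Renault's disintegration theorem~\cite{Re1,Re2} to the GNS-representation, and to go back he induces representations from the isotropy groups. The extensions to Fell bundles~\cite{AS}, weights~\cite{Ch} and non-Hausdorff groupoids~\cite{NS} rest on the same theorem. For transformation groupoids an alternative is given in \cite[Section~2]{N1}, where one disintegrates a state on a tensor product instead. Recently Neshveyev~\cite{N2} has given a streamlined proof of the disintegration theorem for \'etale groupoids, and has applied it to KMS-states and weights under weaker countability assumptions, allowing also twists. That proof goes through measurable fields of Hilbert spaces, decomposable operators and representations of the inverse semigroup of bisections.

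The purpose of this note is to prove the two theorems of~\cite{N1} without any of these tools. Only one matrix coefficient of the disintegrated representation is ever needed, and it can be produced directly. On functions supported in a bisection, the inequality $|\varphi(f)|^2\le\varphi(f^**f)$ says that a state~$\varphi$ is bounded in an $L^2$-norm. So $\varphi$ is integration against a scalar function $\Phi$ on~$G$. The required states on the isotropy groups are the restrictions of~$\Phi$, and the KMS condition becomes an equality of two measures on $G$. To pass from integrals to pointwise statements we use a single sequence of bump functions, which restrict to delta functions on the fibres. Besides the definitions, the proof requires only basic measure theory, the GNS-construction and the identification of states on a group C$^*$-algebra with normalized positive definite functions.

Several of the ingredients have appeared before. States are treated as measures on~$G$ already in \cite[Section~II.5]{Re1}, and for positive definite functions on groupoids see~\cite{RW}. Closest to our argument is an idea of Kawamura, Takemoto and Tomiyama~\cite{KTT}, adapted to groupoids by Li and Zhang~\cite{LZ} and by Miller and Scarparo~\cite[Section~4]{MS}: the measure that a trace defines on a bisection is absolutely continuous, by the same inequality. These authors use it to show that an essentially free invariant measure extends to only one trace. Our contribution is to keep the density and derive the whole classification from it. The paper~\cite{N2} also contains results for arbitrary \'etale groupoids, which we have not compared with the lemmas of Section~\ref{s1}; we claim no priority for those lemmas.

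In Section~\ref{s1} we construct the density of a state. Section~\ref{s2} describes the states whose centralizer contains the functions on the unit space, and Section~\ref{s3} singles out the KMS-states among them.

\bigskip

\section{The density of a state} \label{s1}

Throughout, $G$ is a second countable locally compact \'etale groupoid with Hausdorff unit space $X=G^{(0)}$, range map $r$ and source map $s$. We do not need $G$ itself to be Hausdorff. We write $G^y=r^{-1}(y)$, $G_x=s^{-1}(x)$ and $G^y_x=G^y\cap G_x$, and denote by $G'=\bigcup_xG^x_x$ the isotropy bundle, a closed subset of $G$. By a bisection we mean an open set on which $r$ and $s$ are injective; $X$ is an example. The space $C_c(G)$ is spanned by the spaces $C_c(U)$, where $U$ is a bisection and functions are extended by zero. It is a $*$-algebra with
$$
(f_1*f_2)(g)=\sum_{hk=g}f_1(h)f_2(k),\qquad f^*(g)=\overline{f(g^{-1})},
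$$
and $C^*(G)$ is its enveloping C$^*$-algebra. If $f\in C_c(U)$ for a bisection $U$, then $f^**f\in C_c(s(U))$ and $(f^**f)(s(g))=|f(g)|^2$ for $g\in U$. If $p\in C_c(X)$, then $p*f=(p\circ r)f$ and $f*p=(p\circ s)f$. The subalgebra $C_0(X)$ contains an approximate unit of $C^*(G)$, so every state restricts to a probability measure on $X$.

\smallskip

By second countability we can fix bisections $U_n$ and functions $e_n\in C_c(U_n)$, $n\ge1$, such that the sets $K_n=\{g\mid e_n(g)=1\}$ cover $G$. Since $U_n$ is a bisection,
\begin{equation}\label{edelta}
\hbox{if}\ \ g\in K_n,\ \ \hbox{then}\ \ e_n=\delta_g\ \ \hbox{on}\ \ G_{s(g)}\ \ \hbox{and on}\ \ G^{r(g)}.
\end{equation}

A probability measure $\mu$ on $X$ gives two Borel measures on $G$,
$$
\mu_r(B)=\int_X|B\cap G^x|\,d\mu(x),\qquad \mu_s(B)=\int_X|B\cap G_x|\,d\mu(x),
$$
both finite on bisections. A Borel set $B$ is $\mu_s$-null exactly when $s(B)$ is $\mu$-null. Thus ``for $\mu_s$-a.e.~$h$'' means the same as ``for $\mu$-a.e.~$x$ and all $h\in G_x$''. We will repeatedly use that a locally finite complex measure on $G$ is determined by the integrals of the functions in $C_c(G)$. This is the uniqueness part of the Riesz representation theorem, applied to each $U_n$.

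\begin{lemma}\label{ldensity}
Let $\varphi$ be a state on $C^*(G)$ and $\mu$ the measure defined by $\varphi|_{C_0(X)}$. Then there is a Borel function $\Phi\colon G\to\C$, square integrable with respect to $\mu_s$ on every bisection, such that
\begin{equation}\label{edensity}
\varphi(f)=\int_Gf\Phi\,d\mu_s\ \ \hbox{for}\ \ f\in C_c(G).
\end{equation}
It is unique up to a $\mu_s$-null set, and $\Phi=1$ a.e.~on $X$.
\end{lemma}

\begin{proof}
For a bisection $U$ and $f\in C_c(U)$ the Cauchy--Schwarz inequality gives
$$
|\varphi(f)|^2\le\varphi(f^**f)=\int_U|f|^2d\mu_s.
$$
Hence there is a unique $\Phi_U\in L^2(U,\mu_s)$ such that $\varphi(f)=\int_Uf\Phi_U\,d\mu_s$ for all $f\in C_c(U)$. By uniqueness, $\Phi_U=\Phi_V$ a.e.~on $U\cap V$, and $\Phi_X=1$. Put $\Phi=\Phi_{U_n}$ on $U_n\setminus\bigcup_{m<n}U_m$. Then $\Phi=\Phi_U$ a.e.~on every bisection $U$, and all the assertions follow.
\end{proof}

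We call $\Phi$ the density of $\varphi$. In the opposite direction we need the standard fact that positivity on $C_c(G)$ implies boundedness, cf.~\cite[Lemma~2.1]{N2}. For completeness we include the argument.

\begin{lemma}\label{lextend}
Let $\varphi$ be a linear functional on $C_c(G)$ such that $\varphi(f^**f)\ge0$ for all $f$ and $\varphi|_{C_c(X)}$ is given by a probability measure. Then $\varphi$ extends to a state on $C^*(G)$.
\end{lemma}

\begin{proof}
Consider the semi-inner product $(a,b)=\varphi(b^**a)$ on $C_c(G)$. Let $U$ be a bisection and $f\in C_c(U)$, $|f|\le1$. The real function $q=1-(1-f^**f)^{1/2}\in C_c(X)$ satisfies $2q-q^2=f^**f$, so
$$
(a,a)-(f*a,f*a)=(a-q*a,a-q*a)\ge0.
$$
Therefore left multiplication defines a $*$-representation $\pi$ of $C_c(G)$ by bounded operators on the associated Hilbert space. Given $a\in C_c(G)$, choose $p\in C_c(X)$ with $0\le p\le1$ and $p*a*p=a$. Then $|\varphi(a)|=|(\pi(a)p,p)|\le\|a\|\varphi(p^2)\le\|a\|$. So $\varphi$ extends to a positive functional of norm at most one, and it already has norm one on $C_0(X)$.
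\end{proof}

\bigskip

\section{Fields of states on the isotropy groups} \label{s2}

Let $\mu$ be a probability measure on $X$, and write $u_g$ for the canonical unitaries in $C^*(G^x_x)$. Following~\cite{N1}, a family of states $\varphi_x$ on $C^*(G^x_x)$, defined for $\mu$-a.e.~$x$, is called a $\mu$-measurable field if
$$
\psi_x(f)=\sum_{g\in G^x_x}f(g)\varphi_x(u_g)
$$
is a $\mu$-measurable function of $x$ for each $f\in C_c(G)$. Fields that coincide a.e.~are identified.

Such a field is simply a function on $G$. Let us call a Borel function $\Phi\colon G\to\C$ \emph{admissible} if it vanishes outside $G'$, equals $1$ on $X$ and is positive definite on every group~$G^x_x$. In particular, $|\Phi|\le1$. An admissible function defines a field by $\varphi_x(u_g)=\Phi(g)$, and $x\mapsto\psi_x(f)$ is then Borel. Conversely, given a $\mu$-measurable field, choose a Borel null set $N\subset X$ outside which the field is defined and all the functions $x\mapsto\psi_x(e_n)$ are Borel. For $x\in N$ replace $\varphi_x$ by the canonical trace. Put $\Phi(g)=\varphi_{s(g)}(u_g)$ on $G'$ and $\Phi=0$ elsewhere. By~\eqref{edelta} we have $\Phi(g)=\psi_{s(g)}(e_n)$ for $g\in K_n$, so $\Phi$ is Borel, hence admissible. We can thus identify $\mu$-measurable fields with admissible functions modulo $\mu_s$-null sets.

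The centralizer of a state $\varphi$ consists of the elements $a$ such that $\varphi(ab)=\varphi(ba)$ for all~$b$.

\begin{theorem}[{\cite[Theorem~1.1]{N1}}]\label{tstates}
The formula
\begin{equation}\label{estate}
\varphi(f)=\int_X\sum_{g\in G^x_x}f(g)\varphi_x(u_g)\,d\mu(x),\ \ f\in C_c(G),
\end{equation}
defines a bijection from the set of pairs $(\mu,\{\varphi_x\}_x)$, where $\mu$ is a probability measure on~$X$ and $\{\varphi_x\}_x$ is a $\mu$-measurable field of states, onto the set of states on $C^*(G)$ whose centralizer contains $C_0(X)$.
\end{theorem}

\begin{proof}
In terms of admissible functions, \eqref{estate} is the same as~\eqref{edensity}. Both directions follow from two identities. First, a functional of the form~\eqref{edensity} satisfies
\begin{equation}\label{ecomm}
\varphi(p*f)-\varphi(f*p)=\int_G(p\circ r-p\circ s)f\Phi\,d\mu_s\ \ \hbox{for}\ \ p\in C_c(X),\ f\in C_c(G).
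\end{equation}
Second, for any function $\Phi$ the functionals $\psi_x(f)=\sum_{g\in G^x_x}f(g)\Phi(g)$ satisfy
\begin{equation}\label{epos}
\psi_x(f^**f)=\sum_{y\in X}\ \sum_{k,l\in G^y_x}\overline{f(k)}f(l)\Phi(k^{-1}l),
\end{equation}
with only finitely many nonzero terms.

\smallskip

Given $\mu$ and an admissible $\Phi$, define $\varphi(f)=\int_X\psi_x(f)\,d\mu(x)$. Every inner sum in~\eqref{epos} is nonnegative, since for a fixed $h\in G^y_x$ we have $k^{-1}l=(h^{-1}k)^{-1}(h^{-1}l)$ with $h^{-1}k,h^{-1}l\in G^x_x$. By Lemma~\ref{lextend}, $\varphi$ extends to a state, and by~\eqref{ecomm} its centralizer contains $C_0(X)$. This state restricts to $\mu$ and has density $\Phi$, so it determines the pair $(\mu,\Phi)$.

\smallskip

Now let $\varphi$ be any state with $C_0(X)$ in the centralizer, and let $\mu$ and $\Phi$ be given by Lemma~\ref{ldensity}. We must make $\Phi$ admissible by changing it on a null set. By~\eqref{ecomm}, $(p\circ r-p\circ s)\Phi=0$ a.e.~for each $p\in C_c(X)$. Countably many $p$ separate the points of $X$, so we may assume that $\Phi=0$ outside $G'$. Then, for $f\in C_c(G)$ and all $p\in C_c(X)$,
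$$
\int_X|p(x)|^2\psi_x(f^**f)\,d\mu(x)=\varphi\big((f*p)^**(f*p)\big)\ge0,
$$
whence $\psi_x(f^**f)\ge0$ for a.e.~$x$. Choose a Borel null set $N\subset X$ such that for $x\notin N$ we have $\Phi(x)=1$ and $\psi_x(f^**f)\ge0$ for all $f$ in the countable set $\operatorname{span}_{\Q[i]}\{e_n\}_n$.

Take $x\notin N$, elements $g_1,\dots,g_m\in G^x_x$ and scalars $\lambda_1,\dots,\lambda_m\in\Q[i]$. Pick $n_j$ with $g_j\in K_{n_j}$. By~\eqref{edelta} the function $f=\sum_j\lambda_je_{n_j}$ equals $\sum_j\lambda_j\delta_{g_j}$ on $G_x$, so~\eqref{epos} gives
$$
\sum_{j,j'}\bar\lambda_j\lambda_{j'}\Phi(g_j^{-1}g_{j'})=\psi_x(f^**f)\ge0.
$$
By continuity this inequality holds for all complex $\lambda_j$, so $\Phi$ is positive definite on $G^x_x$. It remains to replace $\Phi$ by $\chf_X$ on the null set $s^{-1}(N)$.
\end{proof}

\bigskip

\section{KMS states} \label{s3}

Let $c\colon G\to\R$ be a continuous homomorphism and $\sigma^c$ the dynamics on $C^*(G)$ given by $\sigma^c_t(f)=e^{itc}f$. The elements of $C_c(G)$ are analytic, and $\sigma^c_{i\beta}(f)=e^{-\beta c}f$. For $\beta\in\R$, a $\sigma^c$-KMS$_\beta$-state is a $\sigma^c$-invariant state $\varphi$ such that $\varphi(ab)=\varphi(b\sigma^c_{i\beta}(a))$ for $a,b$ in a dense set of analytic elements. As is well known, the choice of the dense set does not matter,\footnote{The identity extends to all $b$ by continuity, and by invariance to $\sigma^c_t(a)$ in place of $a$. Hence it holds for $a_n=(n/\pi)^{1/2}\int e^{-nt^2}\sigma^c_t(a)\,dt$. Both $a_n$ and $\sigma^c_{i\beta}(a_n)$ depend continuously on $a$, so here $a$ can be arbitrary. For analytic $a$, let $n\to\infty$.} so we take it to be $C_c(G)$. A measure $\mu$ on $X$ is called quasi-invariant with Radon--Nikodym cocycle $e^{-\beta c}$ if $\mu_r=e^{-\beta c}\mu_s$.

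\begin{theorem}[{\cite[Theorem~1.3]{N1}}]\label{tkms}
For every $\beta\in\R$, formula~\eqref{estate} puts the $\sigma^c$-KMS$_\beta$-states on $C^*(G)$ in bijection with the pairs $(\mu,\{\varphi_x\}_x)$ as in Theorem~\ref{tstates} that have the following properties:
\begin{itemize}
\item[(i)] $\mu$ is quasi-invariant with Radon--Nikodym cocycle $e^{-\beta c}$;
\item[(ii)] for $\mu$-a.e.~$x$, we have $\varphi_x(u_g)=\varphi_{r(h)}(u_{hgh^{-1}})$ whenever $g\in G^x_x$ and $h\in G_x$;
\item[(iii)] for $\mu$-a.e.~$x$, we have $\varphi_x(u_g)=0$ whenever $g\in G^x_x$ and $c(g)\ne0$.
\end{itemize}
\end{theorem}

Taking $h\in G^x_x$ in (ii) shows that almost every $\varphi_x$ is a trace. Note also that under~(i) the set $r(s^{-1}(N))$ is null for every null set $N$, so (ii) is not affected by changing the field on a null set.

\begin{proof}[Proof of Theorem~\ref{tkms}]
The dynamics fixes $C_0(X)$ pointwise, so this algebra lies in the centralizer of every KMS-state. By Theorem~\ref{tstates} it is therefore enough to decide when the state $\varphi$ given by a measure $\mu$ and an admissible function $\Phi$ is KMS$_\beta$.

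The state $\varphi\circ\sigma^c_t$ restricts to $\mu$ and has density $e^{itc}\Phi$. So $\varphi$ is invariant if and only if $e^{itc}\Phi=\Phi$ a.e.~for each $t$. Considering rational $t$ we see that this is equivalent to $c\Phi=0$ a.e., which is~(iii).

\smallskip

For $f\in C_c(G)$ define bounded Borel functions on $G$ by
$$
A_f(h)=\sum_{k\in G^{s(h)}_{r(h)}}f(k)\Phi(hk),\qquad B_f(h)=\sum_{k\in G^{s(h)}_{r(h)}}f(k)\Phi(kh).
$$
Writing out the convolutions in~\eqref{estate}, we get for $a\in C_c(G)$
$$
\varphi(a*f)=\int_GaA_f\,d\mu_r,\qquad \varphi(f*\sigma^c_{i\beta}(a))=\int_GaB_fe^{-\beta c}\,d\mu_s.
$$
Hence the KMS identity is equivalent to the equality of measures
\begin{equation}\label{ekms}
A_f\,\mu_r=B_f\,e^{-\beta c}\mu_s\ \ \hbox{for all}\ \ f\in C_c(G).
\end{equation}
On the other hand, the substitution $k=gh^{-1}$ turns (ii) into
\begin{equation}\label{etrace}
\Phi(hk)=\Phi(kh)\ \ \hbox{for $\mu_s$-a.e.}\ h\ \hbox{and all}\ k\in G^{s(h)}_{r(h)}.
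\end{equation}
Clearly, (i) and~\eqref{etrace} imply~\eqref{ekms}.

Conversely, assume~\eqref{ekms}. By~\eqref{edelta},
\begin{equation}\label{etest}
A_{e_n}(h)=\Phi(hk)\ \ \hbox{and}\ \ B_{e_n}(h)=\Phi(kh)\ \ \hbox{if}\ \ k\in K_n\cap G^{s(h)}_{r(h)}.
\end{equation}
Taking $k=h^{-1}$ we find that $A_{e_n}=B_{e_n}=1$ on $K_n^{-1}$. Thus $\mu_r=e^{-\beta c}\mu_s$ on each of the sets $K_n^{-1}$. They cover $G$, so (i) holds. Now~\eqref{ekms} says that, outside one $\mu_s$-null set, $A_{e_n}=B_{e_n}$ for all $n$. Since every $k$ lies in some $K_n$, \eqref{etest} gives~\eqref{etrace}.
\end{proof}

\bigskip

\end{document}
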